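\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[The norm of the $L^p$-Fourier transform]{The norm of the $L^p$-Fourier transform on Weyl algebras and bicrossed products}
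\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For $1<p<2$ we find the best constant in the Hausdorff-Young inequality between two Weyl algebras, both of which may be non-commutative. We use it to compute the norm of the $L^p$-Fourier transform on the bicrossed product of any matched pair in a Lie group whose identity component is a vector group. For the Kac algebras in this class the norm is a Babenko-Beckner constant. For the other members it can be larger, and it can exceed the norm on a closed quantum subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<2$, let $q$ be the conjugate exponent and put
\[
\eps=\frac1p-\frac1q,\qquad A_p=\big(p^{1/p}q^{-1/q}\big)^{1/2}.
\]
Interpolation bounds the norm of the Fourier transform $L^p(\R^d)\to L^q(\R^d)$ by $1$. Its true value is $A_p^d$, as was shown by Babenko \cite{Bab} for even $q$ and by Beckner \cite{Bec} in general. See also Lieb \cite{Lieb}.

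Caspers \cite[Theorem 5.6]{Cas} and Cooney \cite{Coo} carried the interpolation argument over to an arbitrary locally compact quantum group $(M,\Delta)$. They obtained a transform
\begin{equation}\label{EqnHY}
\cF_p:L^p(M)\to L^q(\hat M),\qquad \Vert\cF_p\Vert\leq 1.
\end{equation}
Our aim is to replace this bound by the exact value of the norm, for a class of quantum groups that are in general neither commutative nor cocommutative.

\vspace{0.3cm}

For non-abelian groups the problem goes back to Klein and Russo \cite{KleRus}; see \cite{CMMP} for its history. Recently Qiu and Xiong \cite{QiuXio} found the sharp inequality between a commutative and a quantum Euclidean space, and settled the Heisenberg groups. Wu and Yang \cite{WuYanI} then treated the simply connected completely solvable Lie groups and the semisimple ones with finite center. In \cite{WuYanII} they prove that $\Vert\cF_p\Vert=1$ for $E_q(2)$, the real quantum $az+b$ group and the extended quantum $SU(1,1)$. They also determine the norm for Kahng's quantum groups, where it is smaller than $1$.

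The sharp upper bounds below $1$ in these recent papers come from multiplying a function by narrower and narrower Gaussians. This preserves the $p$-th power of the $L^p$-norm on average, provided that the variable in which one localizes is central on the $L^p$-side. A quantum group need not have such a variable, since $M$ and $\hat M$ can be non-commutative in the same directions. The model for this situation is the Fourier transform between the algebras generated by $x_1,\dots,x_d$ and by $y_1,\dots,y_d$, where
\[
[x_j,x_k]=i\theta_{jk},\qquad [y_j,y_k]=i\eta_{jk},\qquad [x_j,y_k]=i\delta_{jk}.
\]

\vspace{0.3cm}

We solve this model for all $\theta$ and $\eta$. Given $\kappa\in\C$, choose $\zeta$ in the closed unit disc and $\beta\in[0,\infty]$ with
\begin{equation}\label{EqnZeta}
\kappa=\frac{4\zeta}{(1+\zeta)^2},\qquad \vert\zeta\vert=\tanh(\beta/p)\tanh(\beta/q).
\end{equation}
The number $\beta$ is uniquely determined. Put
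\begin{equation}\label{EqnCp}
c_p(\kappa)=\left(\frac{\sinh(2\beta/q)}{\sinh(2\beta/p)}\right)^{1/4}\left(\frac{4\sinh^2\beta}{\vert\kappa\vert}\right)^{\eps/4}.
\end{equation}
This extends to a continuous function on $\C$, with $c_p(0)=A_p$ and $c_p(\kappa)=\kappa^{-\eps/4}$ for $\kappa\geq1$. Theorem \ref{ThmWeyl} states that the best constant in the model is
\[
c_p(\kappa_1)\cdots c_p(\kappa_d),
\]
where $\kappa_1,\dots,\kappa_d$ are the eigenvalues of $-\theta\eta$. Beckner's theorem is the case $\theta=\eta=0$. The inequality of Qiu and Xiong is the case in which one of the two matrices vanishes.

\vspace{0.3cm}

Now let $G$ be a Lie group with identity component $\R^d$, and let $G=G_1G_2$ be a matched pair. To $g\in G_1$ and $s\in G_2$ we attach an explicit $d\times d$ matrix with eigenvalues $\kappa_j(g,s)$. Our main result, Theorem \ref{ThmMain}, is that on the bicrossed product
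\[
\Vert\cF_p\Vert=\sup_{g\in G_1,\,s\in G_2}\ \prod_{j=1}^d c_p(\kappa_j(g,s)).
\]
No unimodularity, traciality or amenability is assumed. If the scaling group is trivial, and in particular for Kac algebras, the supremum equals $A_p^d$ (Theorem \ref{ThmKac}). Without that assumption the Beckner gain can disappear completely: we give an example with $d=4$ and $\Vert\cF_p\Vert=1$ that has a closed quantum subgroup with norm $A_p^2$ (Theorem \ref{ThmExample}). So the comparison with closed subgroups, which is used for classical groups in \cite{WuYanI}, fails for quantum groups. We do not determine the norm for every locally compact quantum group. In particular, matched pairs in connected non-abelian Lie groups are not covered.

\vspace{0.3cm}

The main new tool is a determinant inequality for the Hessian of a Schatten norm along complex phase space translations. Hessians of non-commutative $L^p$-norms are also used in \cite{WuYanI}, following \cite{QiuXio}. In our setting a comparison in one direction at a time is not enough, and all directions have to be taken together. The determinant inequality leads to a strong maximum principle, which we prove by the barrier method of Hopf and Nirenberg \cite{Nir}, and this reduces the problem to Gaussians. The passage to quantum groups uses a row and column estimate in the spirit of Russo \cite{Rus}.

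\subsection*{Structure of the paper}

Section \ref{SectWeyl} introduces the $L^p$-norms associated with Weyl algebras. Section \ref{SectDet} contains the determinant inequality, and in Section \ref{SectSharp} we solve the model problem. In Section \ref{SectBicrossed} we compute the norm on bicrossed products. Section \ref{SectKac} treats Kac algebras and the example. A lemma on Schatten norms is proved in the appendix.

\subsection*{Notations and conventions}

The numbers $p,q,\eps$ are fixed as above. On $\R^d$ we use Lebesgue measure divided by $(2\pi)^{d/2}$, and $\hat\psi$ is the unitary Fourier transform of $\psi$. We write $\sS$ for the Schwartz space and $\gamma(x)=e^{-\vert x\vert^2/2}$. A Gaussian is a non-zero multiple of $\exp(-\frac12x\cdot\Sigma x+\xi\cdot x)$, where $\xi\in\C^d$ and $\Sigma$ is complex symmetric with $\re\Sigma>0$. Inner products are linear in the first variable. Eigenvalues are counted with algebraic multiplicity. For the Weyl calculus and the metaplectic representation we refer to \cite{Fol}.

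\section{$L^p$-spaces of Weyl algebras}\label{SectWeyl}

Let $\cV$ be the real span of the position and momentum operators $X_j,P_j$ on $L^2(\R^d)$, with symplectic form $\omega$ given by $[v,w]=i\omega(v,w)$. We write $E^\perp$ for the symplectic complement of a subspace $E$. Declaring the $X_j,P_j$ orthonormal turns $\cV$ into the Hermitian space $\C^d$. The group $U(d)$ acts continuously on $\sS$ by metaplectic operators that fix $\gamma$.

\subsection{The norms}

Let $E\subseteq\cV$ be a real subspace with basis $e_1,\dots,e_d$, and put $e_\xi=\sum\xi_je_j$. The von Neumann algebra $M_E$ generated by the $e^{iv}$, $v\in E$, has a normal, semi-finite, faithful trace given by $\tau_E(\int f(\xi)e^{ie_\xi}d\xi)=f(0)$ for $f\in\sS$.

\begin{dfn}
For $\psi\in L^2(\R^d)$, let $\rho$ be the density with respect to $\tau_E$ of the functional $x\mapsto\langle x\psi,\psi\rangle$ on $M_E$. We put $\Vert\psi\Vert_{E,r}=\Vert\rho^{1/2}\Vert_{L^r(M_E,\tau_E)}$.
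\end{dfn}

Conjugation by $e^{iv}$ preserves $M_E$ and $\tau_E$, so that
\begin{equation}\label{EqnInv}
\Vert e^{iv}\psi\Vert_{E,r}=\Vert\psi\Vert_{E,r},\qquad v\in\cV.
\end{equation}
A change of basis with determinant $c$ multiplies $\Vert\psi\Vert_{E,r}$ by $\vert c\vert^{1/r-1/2}$. If $F$ is a second subspace, with basis $f_1,\dots,f_d$, the quantity
\[
\cR(\psi;E,F)=\big\vert\det(\omega(e_j,f_k))\big\vert^{\eps/2}\,\frac{\Vert\psi\Vert_{F,q}}{\Vert\psi\Vert_{E,p}}
\]
is therefore independent of the bases. It does not change when a symplectic map is applied to $(E,F)$ and the corresponding metaplectic operator to $\psi$.

\begin{dfn}\label{DfnK}
We call $(E,F)$ a \emph{dual pair} if $\det(\omega(e_j,f_k))\neq0$. In that case we define $K:E\to E$ as follows. For $v\in E$, let $v'\in F$ be the vector with $v-v'\in E^\perp$, and let $Kv\in E$ be the vector with $v'-Kv\in F^\perp$.
\end{dfn}

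If the two bases satisfy the commutation relations in the introduction, then $K$ has the same eigenvalues as $-\theta\eta$.

\subsection{A normal form}

For a real antisymmetric matrix $a$, let $E_a$ be the subspace with $e_\xi=\xi\cdot X+a\xi\cdot P$. Put $\Op_a(\psi)=\int\hat\psi(\xi)e^{ie_\xi}d\xi$. This is a unitary map $L^2(\R^d)\to L^2(M_{E_a})$ that intertwines the left actions of $M_{E_a}$. Hence
\[
\Vert\psi\Vert_{E_a,r}=\Vert\Op_a(\psi)\Vert_r .
\]

\begin{lem}\label{LemNormal}
Every $d$-dimensional $E$ is $U(d)$-conjugate to some $E_a$, where $a$ is a direct sum of zeros and of blocks $t\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $0<t\leq1$.
\end{lem}
\begin{proof}
In a suitable orthonormal basis, $\omega\vert_E$ is a direct sum of zeros and of blocks $c\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $0<c\leq1$. For $E_a$ one has $c=2t/(1+t^2)$, which takes all these values. Two tuples with the same Hermitian Gram matrix are $U(d)$-conjugate.
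\end{proof}

In particular $\Vert\cdot\Vert_{E,r}$ is always a norm. For a single block with parameter $t$, the algebra is a type I factor with trace $2t\Tr$, and Mehler's formula reads
\begin{equation}\label{EqnMehler}
\Op_a\big(e^{-\sigma\vert x\vert^2/2}\big)=\cosh(b)\,e^{-b(2N+1)},\qquad \tanh b=\sigma t\in(0,1].
\end{equation}
Here $N$ is the number operator. For $b=\infty$ the right hand side is half a rank one projection.

\begin{lem}\label{LemCont}
Equip each $E$ with an orthonormal basis, and let $1<r<\infty$. Then $(\psi,E)\mapsto\Vert\psi\Vert_{E,r}$ is continuous on the product of $\sS$ and the Grassmannian. Also $\Vert\psi\Vert_{E,1}<\infty$ for $\psi\in\sS$.
\end{lem}
\begin{proof}
By Lemma \ref{LemNormal} and compactness, it suffices to consider $\Vert\Op_a(\psi)\Vert_r$ as a function of $(\psi,a)$ with $\Vert a\Vert\leq1$. The operator $\Op_a(\gamma)$ is a contraction of trace $1$, and it is positive by (\ref{EqnMehler}). Write $\psi$ as a multiple of $\int_\cV\langle\psi,e^{iv}\gamma\rangle e^{iv}\gamma\,dv$ and use (\ref{EqnInv}). It follows that the $L^1$- and $L^\infty$-norms of $T_a=\Op_a(\psi)$ are bounded by a Schwartz seminorm of $\psi$, uniformly in $a$.

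So we may fix $\psi$. For $k\geq1$, the moment $\tau((T_a^\ast T_a)^k)$ is an absolutely convergent integral in which $a$ enters only through a phase. It is therefore continuous in $a$. By Weierstrass' theorem, so is $\tau(f(\vert T_a\vert))$ for every continuous $f$ that vanishes near $0$. The spectrum below $\delta$ contributes at most $\delta^{r-1}\Vert T_a\Vert_1$ to $\tau(\vert T_a\vert^r)$, and the lemma follows.
\end{proof}

\section{A determinant inequality}\label{SectDet}

Let $\cP_m$ be the set of products of a Gaussian and a non-zero polynomial of degree at most $m$. For $v\in\cV$, the operator $e^v$ acts on $\cP_m$ by an imaginary translation followed by multiplication with an exponential. So it preserves $\cP_m$. In this section we compare the effect of $e^v$ on the norms with that of $e^{iv}$.

\begin{nt}\label{NotG}
Fix $\psi\in\cP_m$, a subspace $E$ and $1<r<\infty$. Let $\ell$ be the real derivative of $\log\Vert\cdot\Vert_{E,r}$ at $\psi$. For $v\in\cV$ we put
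\[
\bar v=v-\ell(v\psi),\qquad \bg(v)=\ell(\bar v^2\psi)=\ell(v^2\psi)-\ell(v\psi)^2 ,
\]
\[
D_s(v)=s^{-2}\big(\log\Vert e^{sv}\psi\Vert_{E,r}+\log\Vert e^{-sv}\psi\Vert_{E,r}-2\log\Vert\psi\Vert_{E,r}\big).
\]
We call $E$ \emph{symplectic} if $E\cap E^\perp=0$.
\end{nt}

\begin{prop}\label{PropDet}
Let $E$ be symplectic and let $r\in\{p,q\}$. There is a non-negative quadratic form $\bh$ on $\cV$ with the following properties.
\begin{enumerate}
\item If $r=p$, then $\limsup_{s\to0}D_s\leq\bg+\bh$ and $\det\bh\leq\det\bg$. Moreover $(p-1)\bg\leq\bh\leq(q-1)\bg$.
\item If $r=q$, then $\liminf_{s\to0}D_s\geq\bg+\bh$ and $\det\bh\geq\det\bg$.
\end{enumerate}
\end{prop}
\begin{proof}
By the Stone-von Neumann theorem we may identify $L^2(\R^d)$ with a space of Hilbert-Schmidt operators, in such a way that $E$ acts by left multiplication and $E^\perp$ by right multiplication with self-adjoint operators. Then $\Vert\cdot\Vert_{E,r}$ is a multiple of the Schatten norm, and Schwartz vectors are of trace class. Let $T$ correspond to $\psi$, normalized by $\Vert T\Vert_r=1$. After adding a summand on which all operators vanish, we may choose bases in the source and the target such that $T=\mathrm{diag}(a_i)$ with $a_i\geq0$. Then $\ell(Z)=\re\sum_ia_i^{r-1}Z_{ii}$.

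Write $v=u+w$ with $u\in E$ and $w\in E^\perp$. Let $u_{ij}$, $w_{ij}$ be the matrix entries of $\bar u$, $\bar w$. We only use pairs $\alpha=(i,j)$ with $a_i+a_j>0$. For these the entries are defined, because singular vectors with $a_i>0$ are Schwartz vectors. We have $\sum\vert u_{ij}\vert^2a_j^r=\bg(u)<\infty$, and similarly for $w$. This makes all sums below converge absolutely.

The operator $Y=\bar uT+T\bar w$, which represents $\bar v\psi$, has Hermitian and anti-Hermitian parts
\[
Y^+_{ij}=\tfrac12(u_{ij}+w_{ij})(a_i+a_j),\qquad Y^-_{ij}=\tfrac12(u_{ij}-w_{ij})(a_j-a_i).
\]
Put $\bh(v)=\cQ(Y)$, with $\cQ$ as in Lemma \ref{LemSchatten}. In $\sS$ we have
\[
e^{s\bar v}\psi=\psi+s\bar v\psi+\tfrac12s^2\bar v^2\psi+O(s^3).
\]
Also $\ell(\bar v\psi)=0$, and $\Vert\cdot\Vert_r^r$ is continuously differentiable. Since $D_s$ is unchanged if $v$ is replaced by $\bar v$, Lemma \ref{LemSchatten} gives the two statements about $D_s$.

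To compare $\bg$ and $\bh$, put $t_\alpha=\frac12\vert\log(a_i/a_j)\vert\in[0,\infty]$ and
\[
x_\alpha=\tfrac14\vert u_{ij}+w_{ij}\vert^2,\qquad y_\alpha=\tfrac14\vert u_{ij}-w_{ij}\vert^2,
\]
\[
n_\alpha=(a_i+a_j)(a_i^{r-1}+a_j^{r-1}),\qquad z_\alpha=\tanh^2t_\alpha,\qquad \varrho_\alpha=\frac{\tanh((r-1)t_\alpha)}{\tanh t_\alpha},
\]
where $\varrho_\alpha=r-1$ if $t_\alpha=0$. Expanding $\ell(\bar u^2T+2\bar uT\bar w+T\bar w^2)$ and $\cQ(Y)$, we find
\begin{equation}\label{EqnGH}
\begin{split}
\bg(u+w)&=\sum_\alpha n_\alpha(x_\alpha+z_\alpha\varrho_\alpha y_\alpha),\\
\bh(u+w)&=\sum_\alpha n_\alpha(\varrho_\alpha x_\alpha+z_\alpha y_\alpha).
\end{split}
\end{equation}
For $r=p$, the number $\varrho_\alpha$ lies in $[p-1,1]$ and increases with $t_\alpha$. This gives $(p-1)\bg\leq\bh\leq(q-1)\bg$. For $r=q$, it lies in $[1,q-1]$ and decreases with $t_\alpha$. Replacing $w$ by $-w$ interchanges $x_\alpha$ and $y_\alpha$. Multiplying out and symmetrizing in $\alpha,\alpha'$, we obtain
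\begin{equation}\label{EqnKey}
\begin{split}
&\bg(u+w)\bg(u-w)-\bh(u+w)\bh(u-w)\\
&\quad=\sum_{\alpha,\alpha'}n_\alpha n_{\alpha'}\Big(x_\alpha y_{\alpha'}(1-z_\alpha z_{\alpha'})(1-\varrho_\alpha\varrho_{\alpha'})\\
&\qquad\qquad\qquad+\tfrac12(x_\alpha x_{\alpha'}+y_\alpha y_{\alpha'})(z_\alpha-z_{\alpha'})(\varrho_\alpha-\varrho_{\alpha'})\Big).
\end{split}
\end{equation}
Every term is non-negative if $r=p$, and non-positive if $r=q$.

A non-zero element of $\cV$ has no eigenvectors. So $\bg$ and $\bh$ are positive definite on $E$ and on $E^\perp$. Let $r=p$. By the singular value decomposition there are $\bg$-orthonormal bases $(u_k)$ of $E$ and $(w_k)$ of $E^\perp$ such that $u_k$ is $\bg$-orthogonal to $w_l$ for $k\neq l$. The vectors $u_k\pm w_k$ then form a $\bg$-orthogonal basis of $\cV$. In this basis, Hadamard's inequality and (\ref{EqnKey}) give
\[
\det\bh\leq\prod_k\bh(u_k+w_k)\bh(u_k-w_k)\leq\prod_k\bg(u_k+w_k)\bg(u_k-w_k)=\det\bg .
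\]
For $r=q$, interchange $\bg$ and $\bh$ in this last step.
\end{proof}

\begin{lem}\label{LemElliptic}
Let $r=p$, and let $\psi$ range over a compact subset of $\cP_m\subseteq\sS$. There are $c,C>0$ such that $c\vert v\vert^2\leq\bg(v)\leq C\vert v\vert^2$ for all such $\psi$ and all symplectic $E$.
\end{lem}
\begin{proof}
The upper bound follows from $\vert\ell(\chi)\vert\leq\Vert\chi\Vert_{E,p}/\Vert\psi\Vert_{E,p}$ and Lemma \ref{LemCont}. For the lower bound we use the inequality
\[
\tfrac12\big(\Vert x+y\Vert_p^2+\Vert x-y\Vert_p^2\big)\geq\Vert x\Vert_p^2+(p-1)\Vert y\Vert_p^2
\]
for Schatten norms \cite{BCL}. Take $x\pm y=e^{\pm is\bar v}\psi$, use (\ref{EqnInv}) and compare the terms of order $s^2$. This gives $\bg(v)\geq(p-1)\Vert\bar v\psi\Vert_{E,p}^2/\Vert\psi\Vert_{E,p}^2$. We have $(v-t)\psi\neq0$ for all $v\neq0$ and $t\in\R$, so Lemma \ref{LemCont} and compactness finish the proof.
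\end{proof}

\section{The Fourier transform between Weyl algebras}\label{SectSharp}

\begin{thm}\label{ThmWeyl}
Let $(E,F)$ be a dual pair and let $\kappa_1,\dots,\kappa_d$ be the eigenvalues of $K$. Then
\[
\sup_{0\neq\psi\in\sS}\cR(\psi;E,F)=\prod_{j=1}^dc_p(\kappa_j).
\]
\end{thm}

By density, the same bound holds for all non-zero $\psi\in L^2(\R^d)$ with $\Vert\psi\Vert_{E,p}<\infty$.

The supremum need not be attained, and we restore compactness by letting the subspaces move. Let $\mathcal O$ be the closure of the orbit of $(E,F)$ under the symplectic group, in the product of two Grassmannians. A Weyl operator and a metaplectic operator take any element of $\cP_m$ to the form $Q\gamma$, where $Q$ is a polynomial of degree at most $m$. Up to scalars these vectors form a compact set. By Lemma \ref{LemCont} and the invariance of $\cR$,
\begin{equation}\label{EqnMax}
\cR\text{ attains its maximum on }\cP_m\times\mathcal O.
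\end{equation}
The maximum is positive, so it is attained at a dual pair. By continuity, the operator $K$ of that pair still has the eigenvalues $\kappa_j$.

\subsection{Reduction to Gaussians}

\begin{prop}\label{PropMaxPrinciple}
Let $d$ be even and let $(E,F)$ be a dual pair. If $\psi_0$ maximizes $\cR(\,\cdot\,;E,F)$ on $\cP_m$, then so does $e^v\psi_0$ for every $v\in\cV$.
\end{prop}
\begin{proof}
Write the elements of $\cP_m$ as $\psi_y=Q(x)\exp(-\frac12x\cdot\Sigma x+\xi\cdot x)$. Here $y$ is the difference between $(Q,\Sigma,\xi)$ and the parameters of $\psi_0$, regarded as a real vector. For $w\in\cV$, the vectors $w\psi_y$ and $w^2\psi_y$ equal the same exponential times $Q_2Q+Q'$, with $\deg Q_2\leq2$ and $\deg Q'\leq m$. So they are directional derivatives of $y\mapsto\psi_y$, as are their complex multiples and those of $\psi_y$. Since $we^v=e^v(w+i\omega(w,v))$, we conclude:
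\begin{equation}\label{EqnTangent}
we^v\psi_y\text{ and }w^2e^v\psi_y\text{ are directional derivatives of }y\mapsto e^v\psi_y .
\end{equation}
The directions can be chosen locally bounded in $(v,w,y)$.

Put $U(v,y)=\log\cR(e^v\psi_y;E,F)$, so that $U\leq U(0,0)$. Suppose that $U(v_1,0)<U(0,0)$ for some $v_1$. Choose $\delta>0$ such that $U<U(0,0)$ whenever $\vert v-v_1\vert\leq\delta$ and $\vert y\vert\leq\delta$. Define
\[
\rho(v,y)=\vert v-v_1\vert^2+4\vert v_1\vert^2\vert y\vert^2/\delta^2,\qquad \mathcal D=\{\rho\leq4\vert v_1\vert^2\},\qquad \Phi=e^{-\lambda\rho},
\]
where $\lambda\geq1$. On $\mathcal D$ we have $\vert y\vert\leq\delta$. For small $t>0$, the value of $U+t\Phi$ at $(0,0)$ is strictly larger than its maximum on $\partial\mathcal D\cup(\mathcal D\cap\{\vert v-v_1\vert\leq\delta\})$. Since $d$ is even, symplectic subspaces are dense in the Grassmannian. By Lemma \ref{LemCont}, the same strict inequality holds for the function $U'$ defined by a nearby dual pair $(E',F')$ of symplectic subspaces. So $U'+t\Phi$ has a local maximum at a point $(v,y)\in\mathcal D$ with $\vert v-v_1\vert>\delta$.

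At $\psi=e^v\psi_y$, let $\ell_1,\bg_1,\bh_1$ belong to $(E',p)$ and let $\ell_2,\bg_2,\bh_2$ belong to $(F',q)$. In what follows, $c,C>0$ do not depend on $\lambda$, $t$, $E'$ or $F'$. By Lemma \ref{LemElliptic} and Proposition \ref{PropDet}, the forms $\bg_1$ and $\bh_1$ lie between $c$ and $C$.

The first order condition in $y$ gives $\vert\nabla_yU'\vert\leq Ct\lambda\Phi$. The derivative of $\log\cR$ is $\ell_2-\ell_1$. So (\ref{EqnTangent}) and Notation \ref{NotG} give
\begin{equation}\label{EqnFirst}
\Vert\bg_2-\bg_1\Vert\leq Ct\lambda\Phi .
\end{equation}
The vectors $e^{sw}e^v\psi_y$ and $e^{v+sw}\psi_y$ differ by a phase. So the second order condition in $v$ and Proposition \ref{PropDet} give, for all $w\in\cV$,
\begin{equation}\label{EqnSecond}
(\bg_2+\bh_2-\bg_1-\bh_1)(w)\leq t\Phi\big(2\lambda\vert w\vert^2-4\lambda^2((v-v_1)\cdot w)^2\big).
\end{equation}
On the other hand, by the inequality of the means, Proposition \ref{PropDet} and (\ref{EqnFirst}),
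\[
\frac{\Tr(\bh_1^{-1}\bh_2)}{2d}\geq\Big(\frac{\det\bh_2}{\det\bh_1}\Big)^{1/2d}\geq\Big(\frac{\det\bg_2}{\det\bg_1}\Big)^{1/2d}\geq1-Ct\lambda\Phi .
\]
Take the trace of (\ref{EqnSecond}) against $\bh_1^{-1}$ and divide by $t\Phi$. We get $-C\lambda\leq C\lambda-c\lambda^2$, which is false for large $\lambda$.
\end{proof}

\subsection{The value on Gaussians}

\begin{nt}\label{NotR}
For $0<\beta<\infty$ we put $\mu=\tanh(\beta/p)$, $\nu=\tanh(\beta/q)$ and
\[
R(\beta)=\left(\frac{\sinh(2\beta/q)}{\sinh(2\beta/p)}\right)^{1/2}\left(\frac{\sinh\beta}{\sqrt{\mu\nu}}\right)^{\eps}.
\]
Then $R(0+)=A_p^2$, and (\ref{EqnCp}) becomes $c_p(\kappa)^2=R(\beta)\vert1+\zeta\vert^\eps$. As $\beta$ runs from $0$ to $\infty$, the ratio $\nu/\mu$ increases strictly from $p-1$ to $1$.
\end{nt}

\begin{prop}\label{PropGauss}
For every $d$ and every dual pair, the supremum of $\cR(\psi;E,F)$ over all Gaussians $\psi$ is $\prod_jc_p(\kappa_j)$.
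\end{prop}
\begin{proof}
The supremum equals the maximum in (\ref{EqnMax}) for $m=0$. So we may assume that it is attained, at $\psi=\gamma$.

\vspace{0.3cm}

{\sc Step I: Norming vectors.} Put a subspace in the form $E_a$ of Lemma \ref{LemNormal}. The derivative of $\log\Vert\cdot\Vert_{E_a,r}$ at $\gamma$ is $\re(\langle\,\cdot\,,\phi\rangle/\langle\gamma,\phi\rangle)$, where $\Op_a(\phi)$ is a multiple of $\Op_a(\gamma)^{r-1}$. We call $\phi$ the norming vector of $\gamma$. By (\ref{EqnMehler}) it is a Gaussian. On a block with parameter $\tanh b$ it equals $e^{-\sigma\vert x\vert^2/2}$ with $\sigma=\tanh((r-1)b)/\tanh b$. On a zero block $\sigma=r-1$.

Let $\phi$ and $\phi'$ be the norming vectors of $\psi$ for $(E,p)$ and $(F,q)$. Since $\psi$ is critical among Gaussians, the Gaussians $\psi\bar\phi$ and $\psi\bar\phi'$ have the same normalized moments up to order two. So $\phi$ and $\phi'$ are proportional. By duality, $\psi$ is then the norming vector of $\phi$ for $(F,p)$.

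\vspace{0.3cm}

{\sc Step II: A common normal form.} Put $E$ in normal form, write $b=\beta/p$, and collect the blocks with the same $\beta\in[0,\infty]$. Substitute $\sigma^{1/4}x$ as the new variable. On the factor that belongs to $\beta$ we then have
\begin{equation}\label{EqnBlock}
\psi=e^{-\vert x\vert^2/(2\sqrt\sigma)},\qquad \phi=e^{-\sqrt\sigma\vert x\vert^2/2},\qquad e_\xi=\xi\cdot X+tI\xi\cdot P .
\end{equation}
Here $\sigma=\nu/\mu$, $t=\sqrt{\mu\nu}$, and $I$ is an orthogonal complex structure. The last term is absent if $\beta=0$.

Diagonalize the covariance form of $\psi$ on $\cV$ relative to that of $\phi$. For $\beta<\infty$, the $X$'s of the factor span the eigenspace for $\sigma<1$, and the $P$'s span the eigenspace for $1/\sigma$. The factor with $\beta=\infty$ is the eigenspace for $1$.

The same construction applies to $(F,\phi,\psi)$ in place of $(E,\psi,\phi)$. Since $\sigma$ determines $\beta$, it produces the same decomposition of $\cV$ into factors. On a factor with $\beta<\infty$, its position operators span the eigenspace for $1/\sigma$ and have the same covariances as the $P$'s. After an orthogonal change of variables its canonical coordinates are therefore $(P,-X)$. So on this factor $F$ is spanned by
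\[
f_\xi=\xi\cdot P+tI'\xi\cdot X,
\]
where $I'$ is another orthogonal complex structure. Now $\cR$ is a product over the factors and $K$ is a direct sum. So we may assume that there is only one factor.

\vspace{0.3cm}

{\sc Step III: Evaluation.} If $\beta=0$, then $K=0$ and $\cR=A_p^d$, by the classical computation.

Let $0<\beta<\infty$ and put $O=I'I$, an orthogonal matrix. We have
\[
\omega(e_\xi,e_{\xi'})=2t\,\xi\cdot I\xi',\qquad \omega(f_\xi,f_{\xi'})=-2t\,\xi\cdot I'\xi',
\]
\[
\omega(e_\xi,f_{\xi'})=\xi\cdot(1+t^2O^{-1})\xi' .
\]
Using $I'O^{-1}=OI'$, we find that $K$ has the matrix
\[
4t^2(1+t^2O)^{-1}I'(1+t^2O^{-1})^{-1}I=4t^2O(1+t^2O)^{-2}.
\]
So the eigenvalues $\zeta_j$ of $t^2O$ are related to $\kappa_j$ and $\beta$ by (\ref{EqnZeta}), and $\vert\det(\omega(e_j,f_k))\vert=\prod_j\vert1+\zeta_j\vert$. Apply (\ref{EqnMehler}) to $\psi$ and to $\hat\psi=\sigma^{d/4}e^{-\sqrt\sigma\vert x\vert^2/2}$. Since $t/\sqrt\sigma=\mu$ and $t\sqrt\sigma=\nu$, we get
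\[
\Vert\psi\Vert_{E,p}^{2/d}=\cosh\frac\beta p\,\Big(\frac t{\sinh\beta}\Big)^{1/p},\qquad
\Vert\psi\Vert_{F,q}^{2/d}=\sqrt\sigma\cosh\frac\beta q\,\Big(\frac t{\sinh\beta}\Big)^{1/q}.
\]
The second number divided by the first is $R(\beta)$. Hence $\cR=\prod_jc_p(\kappa_j)$.

Finally let $\beta=\infty$. Then $E$ and $F$ are complex subspaces of $\cV$, and $\psi$ defines a pure state on both $M_E$ and $M_F$. For orthonormal bases both traces are the standard ones, so both norms equal $\Vert\psi\Vert_2$. Symplectic complements are now orthogonal complements. So $K^{-1}=\pi^\ast\pi$, where $\pi:E\to F$ is the orthogonal projection. It follows that $\kappa_j\geq1$ and that $\cR=\vert\det_\R\pi\vert^{\eps/2}=\prod_j\kappa_j^{-\eps/4}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWeyl}]
The lower bound is Proposition \ref{PropGauss}. For the upper bound, first let $d$ be even. Let the maximum in (\ref{EqnMax}) be attained at $(Q\gamma,E_0,F_0)$. By Proposition \ref{PropMaxPrinciple} it is also attained at $e^{s\xi\cdot X}Q\gamma$. By (\ref{EqnInv}) it is then attained at $Q(x+s\xi)\gamma(x)$, for all $s\in\R$ and $\xi\in\R^d$. Choose $\xi$ such that the leading homogeneous part of $Q$ does not vanish at $\xi$. Then $Q(x+s\xi)/Q(s\xi)\to1$ coefficientwise as $s\to\infty$. So the maximum is attained at $\gamma$, and it equals $\prod_jc_p(\kappa_j)$ by Proposition \ref{PropGauss}. The union of the $\cP_m$ is dense in $\sS$, which proves the bound.

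If $d$ is odd, add a variable and apply the even case to $E\oplus\R X_{d+1}$, $F\oplus\R P_{d+1}$ and $\psi\otimes\gamma$. This multiplies $\cR$ by $A_p$ and adds the eigenvalue $0$ to $K$. Since $c_p(0)=A_p$, the bound follows.
\end{proof}

\section{Fourier theory on bicrossed products}\label{SectBicrossed}

\subsection{The $L^p$-Fourier transform}

Let $(M,\Delta)$ be a locally compact quantum group \cite{KusV} with left Haar weight $\varphi$ and GNS-map $\Lambda:\mathfrak n_\varphi\to\cH$. As in \cite[Section 3]{Cas}, we identify $\psi\in\cH$ with $\omega\in M_\ast$ when $\omega(x^\ast)=\langle\psi,\Lambda(x)\rangle$ for all $x\in\mathfrak n_\varphi$. We do the same for the dual. By \cite[Theorems 3.7 and 5.6]{Cas},
\[
L^p(M)=(\cH,M_\ast)_{[\eps]},\qquad L^q(\hat M)=(\cH,\hat M)_{[\eps]},
\]
and $\cF_p$ is the identity of $\cH$ on the dense subspace $\cH\cap M_\ast$. The space $L^q(\hat M)$ is dual to $L^p(\hat M)$ through the inner product of $\cH$ \cite[Corollary 4.5.2]{BerghLof}. So $\Vert\cF_p\Vert$ is the least $C$ such that
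\begin{equation}\label{EqnBilinear}
\vert\langle\psi,\phi\rangle\vert\leq C\Vert\psi\Vert_{L^p(M)}\Vert\phi\Vert_{L^p(\hat M)},\qquad \psi\in\cH\cap M_\ast,\ \phi\in\cH\cap\hat M_\ast .
\end{equation}

\subsection{Bicrossed products}

\begin{nt}\label{NotPair}
Let $G$ be a second countable Lie group whose identity component $V$ is isomorphic to $\R^d$. Let $G_1,G_2$ be closed subgroups with $G=G_1G_2$ and $G_1\cap G_2=\{e\}$. Their identity components satisfy $V=V_1\oplus V_2$. We put $\Gamma_i=G_i/V_i$. For $g\in G_1$ and $s\in G_2$, define $g\cdot s\in G_2$ and $s\cdot g\in G_1$ by
\[
(g\cdot s)\,g=(s\cdot g)\,s .
\]
These are left actions of the two groups on each other, and they descend to $\Gamma_1$ and $\Gamma_2$. The subspace $s^{-1}V_1s$ is a complement of $V_2$, so it is the graph of a linear map $B_s:V_1\to V_2$. Likewise $g^{-1}V_2g$ is the graph of a linear map $C_g:V_2\to V_1$. We write $\kappa_1(g,s),\dots,\kappa_d(g,s)$ for the eigenvalues of $C_gB_s\oplus B_sC_g$.
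\end{nt}

We recall the bicrossed product from \cite[Sections 2 and 4]{VaeVai}. It acts on $\cH=L^2(G_1\times G_2)$, with left Haar measures. For $f\in L^\infty(G_2)$, let $\pi(f)$ be multiplication by $f(g\cdot s)$. For $f\in L^\infty(G_1)$, let $\hat\pi(f)$ be multiplication by $f(s\cdot g)$. The algebras $M$ and $\hat M$ are the crossed products generated, respectively, by the operators
\[
x_\psi=\int_{G_1}(\lambda_g\otimes1)\,\pi(\psi(g,\cdot))\,dg,\qquad y_\psi=\int_{G_2}(1\otimes\lambda_s)\,\hat\pi(\psi(\cdot,s))\,ds,
\]
where $\psi\in C_c(G_1\times G_2)$. The left Haar weights are the dual weights. These operators form cores for the GNS-maps, and $\Lambda(x_\psi)=\psi=\hat\Lambda(y_\psi)$.

For $k\in\Gamma_1$ and $l\in\Gamma_2$, let $\Pi_{k,l}$ be the projection of $\cH$ onto the functions supported in the component $k\times l$.

\begin{lem}\label{LemLocal}
Each $\Pi_{k,l}$ extends to a contraction on $L^p(M)$ and on $L^p(\hat M)$, and
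\begin{equation}\label{EqnLocal}
\sum_{k,l}\Vert\Pi_{k,l}\psi\Vert_{L^p(M)}\Vert\Pi_{k,l}\phi\Vert_{L^p(\hat M)}\leq\Vert\psi\Vert_{L^p(M)}\Vert\phi\Vert_{L^p(\hat M)} .
\end{equation}
\end{lem}
\begin{proof}
Put $z_l=\pi(1_l)\in M$. The formula $\mathbb E_k(x)=\sum_{k'}(1_{kk'}\otimes1)x(1_{k'}\otimes1)$ defines a normal contraction on $M$. So does
\[
\Theta_{k,l}(x)=\mathbb E_k(x)z_l=z_{k\cdot l}\,\mathbb E_k(x)\,z_l .
\]
We have $\Theta_{k,l}(x_\psi)=x_{\Pi_{k,l}\psi}$, and hence $\Lambda\circ\Theta_{k,l}=\Pi_{k,l}\circ\Lambda$. So $\Pi_{k,l}$ is compatible with the contraction of $M_\ast$ given by $(\Pi_{k,l}\omega)(x^\ast)=\omega(\Theta_{k,l}(x)^\ast)$. Interpolation and symmetry give the first claim.

Next we prove (\ref{EqnLocal}) with $p$ replaced by $1$. Let $\omega\in M_\ast$ have norm $1$, and write $\omega(x^\ast)=\langle\eta,x\xi\rangle$ with unit vectors $\xi,\eta$. Put $a(l)=\Vert z_l\xi\Vert$ and $b(l)=\Vert z_l\eta\Vert$. These are unit vectors in $\ell^2(\Gamma_2)$, and $\Vert\Pi_{k,l}\omega\Vert\leq a(l)b(k\cdot l)$. In the same way, a functional $\hat\omega\in\hat M_\ast$ of norm $1$ satisfies $\Vert\Pi_{k,l}\hat\omega\Vert\leq\hat a(k)\hat b(l\cdot k)$, for unit vectors $\hat a,\hat b\in\ell^2(\Gamma_1)$. By the Cauchy-Schwarz inequality,
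\[
\Big(\sum_{k,l}\Vert\Pi_{k,l}\omega\Vert\,\Vert\Pi_{k,l}\hat\omega\Vert\Big)^2\leq\sum_{k,l}a(l)^2\,\hat b(l\cdot k)^2\ \sum_{k,l}\hat a(k)^2\,b(k\cdot l)^2=1 .
\]
With $p$ replaced by $2$, (\ref{EqnLocal}) is the Cauchy-Schwarz inequality itself.

Now let $\psi$ and $\phi$ have norm less than $1$. Choose admissible analytic functions $f,\hat f$ on the strip, with boundary norms at most $1$, such that $f(\eps)=\psi$ and $\hat f(\eps)=\phi$. Let $\varpi$ be the harmonic measure of the point $\eps$. By \cite[Lemma 4.3.2]{BerghLof},
\[
\log\Vert\Pi_{k,l}\psi\Vert_{L^p(M)}\leq\int\log\Vert\Pi_{k,l}f\Vert\,d\varpi ,
\]
where each boundary line carries its own norm. The same holds for $\phi$. By Jensen's inequality, the term $(k,l)$ in (\ref{EqnLocal}) is at most $\int\Vert\Pi_{k,l}f\Vert\Vert\Pi_{k,l}\hat f\Vert\,d\varpi$. By the two endpoint cases, these integrals have sum at most $1$.
\end{proof}

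\begin{lem}\label{LemFibre}
Let $g\in k$ and $s\in l$. The best constant in (\ref{EqnBilinear}) for $\psi,\phi$ supported in $k\times l$ is $\prod_jc_p(\kappa_j(g,s))$.
\end{lem}
\begin{proof}
Identify $k\times l$ with $V_1\oplus V_2$ through $(v,w)\mapsto(gv,sw)$, and write $B=B_s$, $C=C_g$. For $v\in V_1$, the element $v\cdot(sw)=s(w+w')$ is determined by the condition $v+w'\in s^{-1}V_1s$. So $v\cdot(sw)=s(w+Bv)$.

The range of $\Theta_{k,l}$ is $(\lambda_g\otimes1)M_0$, where $M_0=\Theta_{e,l}(M)$ is the crossed product of $L^\infty(l)$ by this action of $V_1$. The action preserves the measure, so $\varphi$ is a trace on $M_0$. On its GNS-space $L^2(V_1\oplus V_2)$, the algebra $M_0$ acts as $M_E$, where $E$ is spanned by the momentum operators of $V_1$ and the components of $w+Bv$. Left multiplication by $\lambda_g\otimes1$ is isometric on $M$ and on $\cH$. Since $\Pi_{k,l}$ is a contractive projection on the couple $(\cH,M_\ast)$, interpolation gives
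\[
\Vert\psi\Vert_{L^p(M)}=\Vert\psi\Vert_{E,p}\qquad\text{for }\psi=\Pi_{k,l}\psi .
\]
By symmetry $\Vert\phi\Vert_{L^p(\hat M)}=\Vert\phi\Vert_{F,p}$, where $F$ is spanned by the momentum operators of $V_2$ and the components of $v+Cw$.

Choose linear coordinates on $V_1$ and $V_2$ in which the Haar measures have our normalization. The two traces are then those of the bases just listed. For these bases $\vert\det(\omega(e_j,f_{j'}))\vert=1$. By duality in $L^p(M_F)$, the constant we are looking for is $\sup\cR(\,\cdot\,;E,F)$.

It remains to compute $K$. Write $P_a$ for the momentum operator along $a\in V$. The two steps of Definition \ref{DfnK} are
\[
P_a\mapsto P_{Ba}\mapsto P_{CBa},\qquad a\in V_1,
\]
\[
\xi(w+Bv)\mapsto\xi B(v+Cw)\mapsto\xi BC(w+Bv),\qquad \xi\in V_2^\ast .
\]
So $K$ has the eigenvalues $\kappa_j(g,s)$, and Theorem \ref{ThmWeyl} applies.
\end{proof}

\begin{thm}\label{ThmMain}
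For the bicrossed product of a matched pair as in Notation \ref{NotPair}, and for every $1<p<2$,
\[
\Vert\cF_p\Vert=\sup_{g\in G_1,\,s\in G_2}\ \prod_{j=1}^dc_p(\kappa_j(g,s)).
\]
In particular $\Vert\cF_p\Vert\geq A_p^d$.
\end{thm}
\begin{proof}
The lower bound follows from (\ref{EqnBilinear}) and Lemma \ref{LemFibre}. For the upper bound, write $\langle\psi,\phi\rangle=\sum_{k,l}\langle\Pi_{k,l}\psi,\Pi_{k,l}\phi\rangle$, estimate each term by Lemma \ref{LemFibre}, and sum with Lemma \ref{LemLocal}. For $s=e$ we have $B_s=0$, which gives the last statement.
\end{proof}

\section{The role of the scaling group}\label{SectKac}

A single factor $c_p(\kappa)$ can be larger than $A_p$; for instance $c_p(1)=1$. We show that for a trivial scaling group the remaining factors always compensate for this, and that in general they do not.

\begin{prop}\label{PropBound}
For all $\kappa\in\C$ we have $c_p(\kappa)\vert1-\kappa\vert^{\eps/8}\leq A_p$.
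\end{prop}
\begin{proof}
By continuity we may assume that $0<\beta<\infty$. Use Notation \ref{NotR} and put $r=\vert\zeta\vert=\mu\nu$. Since $1-\kappa=(1-\zeta)^2/(1+\zeta)^2$,
\begin{equation}\label{EqnToBound}
c_p(\kappa)^2\vert1-\kappa\vert^{\eps/4}=R\,\vert1-\zeta^2\vert^{\eps/2}\leq R\,(1+r^2)^{\eps/2}.
\end{equation}
In terms of $\mu$ and $\nu$,
\[
R=(\mu+\nu)^\eps\big(\nu(1-\mu^2)\big)^{1/q}\big(\mu(1-\nu^2)\big)^{-1/p}.
\]
Differentiate with respect to $\beta$, using $\mu'=(1-\mu^2)/p$ and $\nu'=(1-\nu^2)/q$. The result is
\begin{equation}\label{EqnDerivative}
\frac{d\log R}{d\log r}=-\frac{\nu/p-\mu/q}{\mu+\nu}=-\frac\eps2(1-w),\qquad w=\frac{\mu-\nu}{\eps(\mu+\nu)} .
\end{equation}
Put $D(t)=(1-\mu^2t^2)(1-\nu^2t^2)=(1-rt^2)^2-(\mu-\nu)^2t^2$. The sum of $\operatorname{artanh}\mu$ and $\operatorname{artanh}\nu$ is $\beta$, and their difference is $\eps\beta$. Therefore
\[
\frac{\beta}{\mu+\nu}=\int_0^1\frac{1-rt^2}{D(t)}\,dt,\qquad \frac{\eps\beta}{\mu-\nu}=\int_0^1\frac{1+rt^2}{D(t)}\,dt .
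\]
So $w$ is the mean of the decreasing function $(1-rt^2)/(1+rt^2)$ for the weight $(1+rt^2)/D(t)$. The function $(1-rt^2)^2/D(t)$ is increasing. By Chebyshev's inequality, the mean does not decrease if we replace $D(t)$ by $(1-rt^2)^2$. This gives
\[
w\leq(1-r)\int_0^1\frac{dt}{1-rt^2}=1-\sum_{n\geq1}\frac{2r^n}{4n^2-1}\leq1-\frac{2r}3-\frac{2r^2}{15}.
\]
Integrating (\ref{EqnDerivative}) from $r=0$, we obtain
\[
\log R\leq2\log A_p-\frac\eps2\Big(\frac{2r}3+\frac{r^2}{15}\Big).
\]
By (\ref{EqnToBound}) it remains to see that $\log(1+r^2)\leq2r/3+r^2/15$ on $[0,1]$. For $r\leq2/3$ the left hand side is at most $r^2\leq2r/3$. For $r\geq2/3$ it is at most $r\log2$ by convexity, and $\log2<2/3+2/45$.
\end{proof}

\begin{thm}\label{ThmKac}
Suppose that the bicrossed product in Theorem \ref{ThmMain} has trivial scaling group, for instance that it is a Kac algebra. Then $\Vert\cF_p\Vert=A_p^d$.
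\end{thm}
\begin{proof}
Let $j(g,s)$ be the Jacobian of $g\mapsto s\cdot g$ for left Haar measure. The modular operator $\hat\nabla$ of the dual weight is multiplication by $j(g,s)$ times the modular function of $G_2$. The scaling group of $M$ is implemented by $\hat\nabla^{it}$ \cite{KusV}. If it is trivial, then $\hat\nabla$ commutes with every $\lambda_g\otimes1$, so that $j(g,s)=j(e,s)$.

We compute $j$. For $v\in V_1$, write $s\cdot(gv)=(s\cdot g)v'$ and $(gv)\cdot s=(g\cdot s)w'$, with $v'\in V_1$ and $w'\in V_2$. The defining relation gives $v=s^{-1}v's-g^{-1}w'g$ in $V$. Write $s^{-1}v's=v_1+B_sv_1$ and $g^{-1}w'g=w_1+C_gw_1$. Comparing components, we find $w_1=B_sv_1$ and $v=(1-C_gB_s)v_1$. The map $v_1\mapsto v'$ does not depend on $g$, and $C_e=0$. Hence
\[
\vert\det(1-C_gB_s)\vert=j(e,s)/j(g,s)=1 .
\]
So $\prod_n\vert1-\kappa_n(g,s)\vert=1$ for all $g$ and $s$. Now apply Proposition \ref{PropBound} and Theorem \ref{ThmMain}.
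\end{proof}

\begin{example}
The eigenvalues need not vanish in Theorem \ref{ThmKac}. Let $G$ be the semidirect product of $\R^2$ and the symmetry group of the square. Let $G_1$ be generated by the first axis and the diagonal matrices. Let $G_2$ be generated by the line $\R(1,1)$ and the flip of the coordinates. Then $C_gB_s$ takes the values $0$ and $2$. By the proof above the scaling group is trivial, so $\Vert\cF_p\Vert=A_p^2$.
\end{example}

\begin{thm}\label{ThmExample}
There is a bicrossed product as in Theorem \ref{ThmMain}, with $d=4$, such that $\Vert\cF_p\Vert=1$ for all $1<p<2$. It has a closed quantum subgroup on which the $L^p$-Fourier transform has norm $A_p^2$.
\end{thm}
\begin{proof}
Let $\mathbb K$ be the field of real algebraic numbers, with the discrete topology. Let $\Gamma_1=SO_2(\mathbb K)$, and let $\Gamma_2\subseteq SL_2(\mathbb K)$ be the group of upper triangular matrices with positive diagonal. The Gram-Schmidt process gives the exact factorization $SL_2(\mathbb K)=\Gamma_1\Gamma_2$. In $V=\C^2$, the line $V_1=\C(i,1)$ is invariant under $\Gamma_1$, and the line $V_2=\C(1,0)$ is invariant under $\Gamma_2$. So the groups $G_n=V_n\rtimes\Gamma_n$ form a matched pair in $G=V\rtimes SL_2(\mathbb K)$.

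Let $g$ be the rotation by $\pi/2$, and let $s^{-1}=\mathrm{diag}(a,a^{-1})$ with $a>0$ rational. Then $s^{-1}V_1s=\C(ia^2,1)$ and $g^{-1}V_2g=\C(0,1)$. Hence
\[
B_s(i,1)=i(a^2-1)(1,0),\qquad C_g(1,0)=i\,(i,1).
\]
All four eigenvalues $\kappa_j(g,s)$ equal $1-a^2$. Letting $a\to0$ in Theorem \ref{ThmMain} gives $\Vert\cF_p\Vert\geq c_p(1)^4=1$. Equality holds by (\ref{EqnHY}).

The embedding $\hat\pi:L^\infty(G_1)\to\hat M$ intertwines the coproducts \cite{VaeVai}. This means that the dual of $G_1$ is a closed quantum subgroup of $(M,\Delta)$. That dual is the bicrossed product of the pair $(G_1,\{e\})$, so its norm is $A_p^2$ by Theorem \ref{ThmMain}.
\end{proof}

\appendix

\section{}

The following lemma is a one-sided form of the Daleckii-Krein formula. We include a proof because the Schatten norm is not twice differentiable for $r<2$.

\begin{lem}\label{LemSchatten}
Let $1<r<\infty$, $r\neq2$. Let $T=\mathrm{diag}(a_i)\geq0$ and $Y$ be of trace class. Suppose that $Y_{ij}=0$ if $a_i=a_j=0$, and that $\sum\vert Y_{ij}\vert^2(a_i+a_j)^{r-2}<\infty$. Put $Y^\pm=\frac12(Y\pm Y^\ast)$ and
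\[
\cQ(Y)=\sum_{a_i+a_j>0}\Big(\frac{a_i^{r-1}-a_j^{r-1}}{a_i-a_j}\vert Y^+_{ij}\vert^2+\frac{a_i^{r-1}+a_j^{r-1}}{a_i+a_j}\vert Y^-_{ij}\vert^2\Big),
\]
where the first quotient is a derivative if $a_i=a_j$. As $s\to0$, the expression
\begin{equation}\label{EqnDifference}
s^{-2}\big(\Vert T+sY\Vert_r^r+\Vert T-sY\Vert_r^r-2\Vert T\Vert_r^r\big)
\end{equation}
has upper limit at most $r\cQ(Y)$ if $r<2$, and lower limit at least $r\cQ(Y)$ if $r>2$.
\end{lem}
\begin{proof}
Write $\tilde Z=\left(\begin{smallmatrix}0&Z\\Z^\ast&0\end{smallmatrix}\right)$, and let $f^{[1]}$ be the divided difference of $f(\lambda)=\lambda\vert\lambda\vert^{r-2}$. The operator $\tilde T$ has eigenvalues $\lambda_k=\pm a_i$. In its natural eigenbasis, the entries of $\tilde Y$ are $\pm Y^+_{ij}$ between equal signs and $\pm Y^-_{ij}$ between opposite signs. So
\begin{equation}\label{EqnDK}
\sum_{k,l}f^{[1]}(\lambda_k,\lambda_l)\vert\tilde Y_{kl}\vert^2=2\cQ(Y).
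\end{equation}

Let $r>2$. In finite dimensions, $\Vert Z\Vert_r^r=\frac12\Tr\vert\tilde Z\vert^r$ is twice differentiable, and (\ref{EqnDifference}) tends to $r\cQ(Y)$ by (\ref{EqnDK}) and the Daleckii-Krein formula \cite[Section V.3]{Bha}. In general, let $e$ project onto finitely many basis vectors. Then $\Vert Z\Vert_r^r\geq\Vert eZe\Vert_r^r+\Vert(1-e)Z(1-e)\Vert_r^r$, with equality for $Z=T$. The last term is convex in $Z$. So the lower limit is at least $r\cQ(eYe)$, and we let $e$ increase to $1$.

Let $r<2$. There is a constant $c>0$ such that
\[
\Vert Z\Vert_r^r=c\int_0^\infty y^{r-1}\log\vert\det(1+i\tilde Z/y)\vert\,dy .
\]
The second difference of the logarithm, taken as in (\ref{EqnDifference}), equals
\[
s^{-2}\log\vert\det(1-s^2L_y^2)\vert,\qquad L_y=(\tilde T-iy)^{-1/2}\,\tilde Y\,(\tilde T-iy)^{-1/2}.
\]
It is at most
\[
\Vert L_y\Vert_2^2=2\sum_{i,j}\vert Y_{ij}\vert^2(a_i^2+y^2)^{-1/2}(a_j^2+y^2)^{-1/2}.
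\]
Since $1<r<2$, the integral of this bound against $y^{r-1}dy$ is at most a constant times $\sum\vert Y_{ij}\vert^2(a_i+a_j)^{r-2}$, which is finite. As $s\to0$, the second difference tends to
\[
-\re\Tr L_y^2=\sum_{k,l}f_y^{[1]}(\lambda_k,\lambda_l)\vert\tilde Y_{kl}\vert^2,\qquad f_y(\lambda)=\frac{\lambda}{\lambda^2+y^2}.
\]
Finally $c\int_0^\infty y^{r-1}f_y\,dy=\frac r2f$. The claim follows from the reverse Fatou lemma and (\ref{EqnDK}).
\end{proof}

\end{document}
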